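\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}

\title{Nef twists of the cotangent bundle of a Hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a very general Hyperk\"ahler manifold of dimension $2n$, and let $\omega$ be a K\"ahler class. We prove that the twist of $\Omega_X$ by $\omega$ is nef as soon as $3\,\omega^{2n} \geq (2n-1)\, c_2(X) \cdot \omega^{2n-2}$. This holds for every deformation type, whatever subvarieties $X$ contains, and it is optimal for K3 surfaces. It follows that the constant in the theorem of Anella and H\"oring is at most $8n(n+1)$. For generalised Kummer fourfolds and for O'Grady's sixfolds we show that this constant is equal to $4$.
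\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

Let $X$ be a Hyperk\"ahler manifold of dimension $2n$ with Beauville--Bogomolov form $q$, and let $\zeta$ be the tautological class on $\pi: \PP(\Omega_X) \to X$. Although its determinant is trivial, the cotangent bundle is far from semipositive: for projective $X$ the class $\zeta$ is not even pseudoeffective \cite[Thm.1.6]{HP19}. One therefore asks how large a class $\omega$ must be for $\zeta+\pi^*\omega$ to become positive. Gounelas and Ottem \cite{GO20} answered this question for many projective K3 surfaces. In arbitrary dimension Anella and H\"oring proved the following.

\begin{theorem} \label{theoremAH} \cite[Thm.1.3]{AH21}
There is a constant $C \geq 0$, depending only on the deformation family of $X$, such that for every nef and big $(1,1)$-class $\omega$:
\begin{itemize}
\item if $q(\omega) \geq C$, then $\zeta+\pi^*\omega$ is pseudoeffective;
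\item if $X$ is very general, then $\zeta+\pi^*\omega$ is nef if and only if $q(\omega) \geq C$.
\end{itemize}
\end{theorem}

The constant $C$ is obtained as the supremum of the roots of countably many polynomials, one for each class of subvarieties of $\PP(\Omega_X)$. If a very general deformation of $X$ has no proper subvarieties of positive dimension, a single polynomial suffices, and it is given by the Segre classes \cite[Thm.1.5]{AH21}. Fu, Wang, Wang and Zheng \cite{FWWZ26} use an argument of this kind to construct a K\"ahler class on $\PP(\Omega_X)$ for a hypothetical sixfold with $b_2=24$. In the presence of subvarieties no explicit upper bound for $C$ seems to be known, even for generalised Kummer fourfolds. The recent finiteness theorem for deformation types \cite{EFGMS25}, \cite[Cor.1.3]{EM26} shows that $C$ is bounded in each dimension when $b_2 \geq 5$, but does not provide a value.

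We bound $C$ by the second Chern class alone. By the Fujiki relations there is a positive rational number $r_X$, depending only on the deformation family, such that
\begin{equation} \label{deftheta}
\theta(\omega) := (2n-1)\,\frac{c_2(X) \cdot \omega^{2n-2}}{\omega^{2n}} = \frac{24\, r_X}{q(\omega)}
\end{equation}
whenever $q(\omega)>0$. One has $r_X=\frac{n+3}{4}$ for the types $K3^{[n]}$ and $\OG10$, and $r_X = \frac{n+1}{4}$ for the types $\Kum_n$ and $\OG6$; see \cite[Sect.2]{BS22}.

\begin{theorem} \label{theoremmain}
Let $X$ be a Hyperk\"ahler manifold of dimension $2n$, and let $\omega$ be a nef and big $(1,1)$-class on $X$.
\begin{enumerate}[(i)]
\item If $X$ is very general and $q(\omega) \geq 8 r_X$, that is,
$$
3\, \omega^{2n} \geq (2n-1)\, c_2(X) \cdot \omega^{2n-2},
$$
then $\zeta+\pi^*\omega$ is nef. In other words, $C \leq 8 r_X$.
\item If $X$ is arbitrary and $q(\omega) \geq \frac{24}{2n+1}\, r_X$, then $\zeta+\pi^*\omega$ is pseudoeffective.
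\end{enumerate}
\end{theorem}

The main statement is (i), and (ii) is one step in its proof. A K3 surface has $r_X=1$ and $C=8$ \cite[Sect.4]{AH21}, so $8$ is the smallest factor for which (i) holds for all Hyperk\"ahler manifolds. Combined with an inequality of Jiang, the theorem removes the dependence on the deformation family, without any assumption on $b_2$.

\begin{corollary} \label{corollaryuniform}
For every deformation family of dimension $2n$ one has
$$
C \leq 8n(n+1).
$$
Moreover, if $\omega$ is nef and $\omega^{2n} \geq 4^n (2n)!$, then $\zeta+\pi^*\omega$ is nef for very general $X$, and pseudoeffective for every $X$.
\end{corollary}

Since polarised Hyperk\"ahler manifolds of fixed dimension and bounded degree form finitely many families \cite{KM83}, the corollary also implies \cite[Conj.1.2]{AH21}.

Let us explain the proof. By the criterion of Demailly and P\u aun we have to control the degree of $\zeta+\pi^*\omega$ on every subvariety $Z \subset \PP(\Omega_X)$, although we do not know these subvarieties. We show that $Z$ is horizontal for the Levi-Civita connection, and write its degree as the integral of a quaternionic determinant. In this integral the conjugate symplectic form $\bs$ can be replaced by any form in the same Dolbeault class (Lemma \ref{lemmakey}). Since $h^{0,2}(X)=1$, we may use a form built from the square of the curvature tensor. This form is large wherever the curvature is large, and for subvarieties of projectivised conormal bundles it makes the integrand positive at every point. The remaining subvarieties are treated with holomorphic Morse inequalities.

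The form in question is the one that Rozansky--Witten theory attaches to the theta graph \cite{RW97, Kap99, HS01}. The dictionary between $(0,2)$-forms and quaternionic Hermitian forms is that of \cite{AV06}. The symmetry of the horizontal eigenvalues of $\zeta$ is used in \cite[Sect.2]{FWWZ26} to determine the signs of the Segre numbers.

\subsection{Generalised Kummer manifolds and O'Grady's sixfolds}

Very general manifolds of these types do contain subvarieties, so \cite[Thm.1.5]{AH21} does not apply. In two cases our method gives the exact value of $C$.

\begin{theorem} \label{theoremexamples}
For the deformation types $\Kum_2$ and $\OG6$ one has $C=4$. For the type $\Kum_n$ with $n \geq 3$ one has $4 \leq C \leq 2(n+1)$.
\end{theorem}

For all these types Theorem \ref{theoremmain}(ii) gives pseudoeffectivity when $q(\omega) \geq \frac{6(n+1)}{2n+1}$, and this number is smaller than $4$. So the nef and pseudoeffective cones of $\PP(\Omega_X)$ differ for very general $X$, in contrast with \cite[Prop.4.2]{AH21}. On a very general manifold of type $\Kum_n$, nefness forces $\omega^{2n} \geq 4^n (n+1) (2n-1)!!$. Hence the degree bound for nefness in Corollary \ref{corollaryuniform} cannot be replaced by an exponential one.

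We do not determine the best factor in Theorem \ref{theoremmain}(i) for a \emph{fixed} dimension $2n \geq 4$. By Theorem \ref{theoremexamples} it lies between $\frac{16}{n+1}$ and $8$. The equality $C = \frac{16}{n+1} r_X$ holds for K3 surfaces, $\Kum_2$ and $\OG6$, and it is natural to ask whether $C \leq \frac{16}{n+1} r_X$ in general.

\section{Notation and basic facts}

Subvarieties are compact, analytic and irreducible. For a vector bundle $V$ we denote by $\pi: \PP(V) \to Y$ the bundle of lines in $V^*$ and by $\zeta$ its tautological class. We often omit $\pi^*$, and use the same letter for a K\"ahler form, its class and their pull-backs.

Let $(Y, \omega)$ be a compact K\"ahler manifold of positive dimension. The \emph{nef threshold} of a vector bundle $V$ on $Y$ is the real number
$$
\tau(V) := \inf \{ t \in \R \ | \ \zeta + t \omega \mbox{ is K\"ahler on } \PP(V) \}.
$$
The class $\zeta+t\omega$ is K\"ahler if and only if $t>\tau(V)$, and nef if and only if $t \geq \tau(V)$. We call a subvariety $Z \subset \PP(V)$ \emph{null} if $(\zeta+\tau(V) \omega)^{\dim Z} \cdot Z=0$. A null subvariety is never contained in a fibre of $\pi$.

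\begin{lemma} \label{lemmathreshold}
Every $\PP(V)$ contains a null subvariety. Moreover
$$
\tau(V_1 \oplus V_2) = \max \{\tau(V_1), \tau(V_2)\}.
$$
\end{lemma}

\begin{proof}
By \cite[Thm.0.1]{DP04} the K\"ahler cone is a connected component of the set of classes having positive degree on all subvarieties. If there were no null subvariety, this set would contain $\zeta+t\omega$ for all $t \geq \tau(V)$. Then $\zeta+\tau(V)\omega$ would be K\"ahler, which is false.

In the second statement, the inequality $\geq$ follows by restriction. Let $t$ be larger than both thresholds. Choose metrics on $\sO_{\PP(V_i)}(1)$ with curvature $> -t\omega$, and view the dual squared norms as continuous functions $h_i$ on $V_i^*$. If $\psi$ is a local potential of $t \omega$, then $\log h_i + \psi$ is plurisubharmonic. Hence so is $\log(h_1+h_2)+\psi$ on $V_1^* \oplus V_2^*$. Thus the class $\zeta+t\omega$ on $\PP(V_1 \oplus V_2)$ contains a positive current with continuous potentials, and it is nef by regularisation \cite{Dem92}.
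\end{proof}

A \emph{Hyperk\"ahler manifold} is always irreducible: it is compact, K\"ahler and simply connected, and its holomorphic two-forms are the multiples of a symplectic form $\sigma$. The form $q$ is normalised to be integral and primitive. If $\beta \in H^{4n-4k}(X, \R)$ is of type $(2n-2k,2n-2k)$ on all small deformations of $X$, then $\beta \cdot \alpha^{2k}$ is a constant multiple of $q(\alpha)^k$ for $\alpha \in H^2(X,\R)$. This is the Fujiki relation \cite[Thm.2.1]{BS22}.

By Yau's theorem a K\"ahler class $\omega$ on $X$ is represented by a Ricci-flat metric, with parallel complex structures $I,J,K$ and holonomy $\mathrm{Sp}(n)$ \cite{Bea83}. We always use this metric. The group $\mathrm{SU}(2)$ of unit quaternions acts on differential forms and on the cohomology ring. We say that $(X, \omega)$ is \emph{generic} if every rational class of type $(p,p)$ is $\mathrm{SU}(2)$-invariant. If $X$ is very general in its deformation space, such a class remains of type $(p,p)$ along every twistor deformation. So $(X, \omega)$ is then generic for every $\omega$.

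A \emph{trianalytic immersion} is an immersion $f: Y \to X$ of a compact connected manifold of positive dimension whose tangent spaces are stable under $I$, $J$ and $K$. The identity of $X$ is an example. Such an immersion is totally geodesic. Hence $Y$ inherits a hyperk\"ahler metric, possibly with reducible holonomy, and we have a parallel holomorphic splitting
$$
f^* T_X = T_Y \oplus N
$$
which is orthogonal for the metric and for $\sigma$. We write $\dim_\C Y=2k$. We use the following result of Verbitsky.

\begin{theorem} \label{theoremverbitsky} \cite{Ver95, Ver99}
If $(X,\omega)$ is generic, the normalisation of any subvariety of $X$ of positive dimension is a trianalytic immersion.
\end{theorem}

\section{Curvature and $(0,2)$-forms}

\subsection{Linear algebra}

Let $W$ be a holomorphic tangent space of a manifold of dimension $2k$ with a hyperk\"ahler metric, and let $h$ be its Hermitian product. We normalise $\sigma$ so that in a suitable unitary basis
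$$
\omega = i \sum_{l=1}^{2k} dz_l \wedge d\bar z_l, \qquad \sigma = \sum_{l=1}^k dz_{2l-1} \wedge dz_{2l}.
$$
Then $\omega^{2k} = \binom{2k}{k} \sigma^k \wedge \bs^k$. The formula $\sigma(u,jv)=h(u,v)$ defines an antilinear isometry $j$ of $W$ with $j^2=-1$. The expressions for $\omega$ and $\sigma$ hold in every unitary basis with $e_{2l}=j e_{2l-1}$.

We call a Hermitian endomorphism of $W$ \emph{even} if it commutes with $j$, and \emph{odd} if it anticommutes with $j$. Either kind can be diagonalised in a basis as above. An odd endomorphism $A$ has eigenvalues $\pm a_1, \ldots, \pm a_k$, and $A^2$ is even. An even endomorphism $P$ has eigenvalues $p_1,p_1, \ldots, p_k,p_k$, and we set
$$
\Det P := p_1 \cdots p_k, \qquad \Tr P := p_1+\ldots+p_k.
$$
We associate to $A$ a real $(1,1)$-form and to $P$ a $(0,2)$-form by
$$
F_A(u, \bar v) := i\, h(Au,v), \qquad \bs_P(\bar u, \bar v) := \overline{\sigma(Pu,v)}.
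$$
The forms $F_A$ with $A$ odd are exactly the $\mathrm{SU}(2)$-invariant real two-forms. In a basis diagonalising $P$ we have $\bs_P = \sum p_l\, d\bar z_{2l-1} \wedge d\bar z_{2l}$, so
\begin{equation} \label{dettrace}
\bs_P^k = (\Det P)\, \bs^k, \qquad k\, \bs_P \wedge \bs^{k-1} = (\Tr P)\, \bs^k.
\end{equation}

\begin{lemma} \label{lemmapfaffian}
Let $A$ be odd, let $P$ be even, and let $t \in \R$. Then
\begin{align}
(F_A + t \omega)^{2k} &= \Det(t^2-A^2)\, \omega^{2k}, \label{pf1} \\
(F_A + \sigma + \bs_P)^{2k} &= \Det(P-A^2)\, \omega^{2k}, \label{pf2} \\
2\, \sigma^k \wedge \bs_{A^2} &= -k\, \sigma^{k-1} \wedge F_A^2. \label{pf3}
\end{align}
\end{lemma}

\begin{proof}
The first formula follows from the description of the eigenvalues of $A$. In a basis diagonalising $A$ we can complete the square:
$$
\sigma' := \sigma + F_A + \bs_{A^2} = \sum_{l=1}^k (dz_{2l-1} + i a_l\, d\bar z_{2l}) \wedge (dz_{2l} + i a_l\, d\bar z_{2l-1}).
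$$
Thus $(\sigma')^{k+1}=0$, and the component of type $(2k,2)$ of this equation is \eqref{pf3}. Since also $\bs_{P-A^2}^{k+1}=0$, we obtain
$$
(\sigma' + \bs_{P-A^2})^{2k} = \binom{2k}{k} (\sigma')^k \wedge \bs_{P-A^2}^k = \binom{2k}{k} \Det(P-A^2)\, \sigma^k \wedge \bs^k,
$$
which is \eqref{pf2}.
\end{proof}

\subsection{Hyperholomorphic bundles}

Let $Y$ be a compact manifold of dimension $2k$ with a hyperk\"ahler metric. Let $E$ be a Hermitian holomorphic vector bundle on $Y$ with trace-free curvature $R_E$. At a point $y \in Y$ we write
$$
\frac{i}{2\pi} R_E = \sum_\alpha F_{A_\alpha} \otimes T_\alpha,
$$
where $(T_\alpha)$ is an orthonormal basis of the trace-free Hermitian endomorphisms of $E_y$. We call $E$ \emph{hyperholomorphic} if all the $A_\alpha$ are odd, at every point. This is Verbitsky's notion \cite{Ver96}, except that we include the condition on the trace. The tangent bundle is hyperholomorphic, and so is the normal bundle of a trianalytic immersion. We set
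$$
S_E := \sum_\alpha A_\alpha^2, \qquad \theta(E) := (2k-1)\, \frac{c_2(E) \cdot \omega^{2k-2}}{\omega^{2k}}.
$$
Then $S_E$ is a smooth, even and semipositive endomorphism of $T_Y$. In terms of a unitary basis $(e_b)$ of $T_{Y,y}$ and the Hilbert--Schmidt norm, it is given by
\begin{equation} \label{formulaS}
h(S_E u,u) = \frac{1}{4\pi^2} \sum_b \| R_E(u, \bar e_b) \|^2.
\end{equation}

\begin{lemma} \label{lemmaclosed}
Let $E$ be hyperholomorphic. Then $\bs_{S_E}$ is $\bar\partial$-closed, and the mean value of $\Tr S_E$ on $Y$ is $2k\, \theta(E)$. If $h^{0,2}(Y)=1$, the Dolbeault class of $\bs_{S_E}$ is $2\theta(E) [\bs]$.
\end{lemma}

\begin{proof}
The second Chern form of $E$ is $\gamma = -\frac12 \sum_\alpha F_{A_\alpha}^2$. By \eqref{pf3} we have
$$
\sigma^k \wedge \bs_{S_E} = k\, \sigma^{k-1} \wedge \gamma.
$$
The right hand side is $\bar\partial$-closed and $\sigma^k$ is a holomorphic volume form, so $\bar\partial \bs_{S_E}=0$. The coefficient of $t^{2k-2}$ in \eqref{pf1} gives
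$$
(\Tr S_E)\, \omega^{2k} = 2k(2k-1)\, \gamma \wedge \omega^{2k-2},
$$
hence the mean value. If $[\bs_{S_E}] = s [\bs]$, we integrate against $\sigma^k \wedge \bs^{k-1}$ and find $s = 2\theta(E)$ by \eqref{dettrace}.
\end{proof}

The Chern connection splits the tangent bundle of $\PP(E^*)$ into a vertical part and a horizontal part $\mathcal H \simeq \pi^* T_Y$. We represent $\zeta$ by the curvature form of the induced metric on $\sO(1)$. At the point given by a unit vector $\xi \in E_y$, the standard formula for this form reads
\begin{equation} \label{formzeta}
\zeta = \varphi + F_{A_\xi}, \qquad A_\xi := - \sum_\alpha h(T_\alpha \xi, \xi) A_\alpha.
\end{equation}
Here $\varphi$ is the semipositive form with kernel $\mathcal H$ which restricts to the Fubini--Study form on the fibres, and $F_{A_\xi}$ is pulled back from $T_{Y,y}$. Note that $A_\xi$ is odd.

\subsection{The curvature along a trianalytic immersion}

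\begin{lemma} \label{lemmacurvature}
Let $X$ be a Hyperk\"ahler manifold with K\"ahler class $\omega$, and let $f:Y \to X$ be a trianalytic immersion. Let $S'$ be the endomorphism of $T_Y$ obtained by restricting $S_{T_X}$ and projecting orthogonally to $T_Y$.
\begin{enumerate}[(i)]
\item The form $\bs_{S'}$ is $\bar\partial$-closed, with Dolbeault class $2\theta(\omega) [\bs]$.
\item One has $S' \geq S_{T_Y} + 3 S_N$. In particular
\begin{equation} \label{thetainequality}
\theta(T_Y) + 3\, \theta(N) \leq \theta(\omega), \qquad \theta(T_Y) \geq 0, \qquad \theta(N) \geq 0.
\end{equation}
\item For every unit vector $\xi \in N$ one has $A_\xi^2 \leq \frac12 S_N \leq \frac16 S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T_Y$ is stable under $j$, the endomorphism $S'$ is even and $\bs_{S'} = f^* \bs_{S_{T_X}}$. So (i) follows from Lemma \ref{lemmaclosed}, applied on $X$.

Let $R$ be the curvature of $T_X$, and consider the complex multilinear form
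$$
\rho(u,v,w,z) := \frac{1}{2\pi}\, \sigma\big(R(u, \overline{jv})\, w, z\big).
$$
It is symmetric in $(w,z)$ because $\sigma$ is parallel, in $(u,w)$ by the Bianchi identity, and in $(u,v)$ because $T_X$ is hyperholomorphic. Thus $\rho$ is totally symmetric.

Choose a unitary basis $(e_b)$ of $T_{X,f(y)}$ consisting of tangent and normal vectors, and let $u \in T_{Y,y}$. By \eqref{formulaS} we have
$$
h(S'u,u) = \sum_{b,c,d} |\rho(u,e_b,e_c,e_d)|^2.
$$
The curvatures of $T_Y$ and $N$ are restrictions of $R$. So the terms with $e_b,e_c,e_d$ tangent add up to $h(S_{T_Y}u,u)$, and the terms with $e_b$ tangent and $e_c,e_d$ normal add up to $h(S_N u,u)$. By total symmetry, the terms in which exactly one of the three vectors is tangent add up to $3h(S_N u,u)$. This proves $S' \geq S_{T_Y}+3S_N$. By (i) and \eqref{dettrace} the mean value of $\Tr S'$ is $2k\,\theta(\omega)$, so Lemma \ref{lemmaclosed} gives \eqref{thetainequality}.

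For (iii) note that $h(A_\xi u,v) = \rho(u,jv,\xi,j\xi)$ for $u,v \in T_{Y,y}$. The vectors $\xi$ and $j\xi$ are orthonormal, so we can take them as part of our basis. In the sum giving $h(S_N u,u)$, the pairs $(e_c,e_d)=(\xi,j\xi)$ and $(j\xi,\xi)$ then contribute $|A_\xi u|^2$ each.
\end{proof}

\section{The projectivised cotangent bundle}

\subsection{Subvarieties and their degrees}

In the next two lemmas $(X,\omega)$ is generic, $f:Y \to X$ is a trianalytic immersion, and $E$ is a hyperholomorphic bundle on $Y$. We fix a subvariety $Z \subset \PP(E^*)$ with $\pi(Z)=Y$, and write $\dim Z = d= 2k+r$.

\begin{lemma} \label{lemmahorizontal}
At every smooth point $z \in Z$ one has $\mathcal H_z \subset T_{Z,z}$.
\end{lemma}

\begin{proof}
The class $\beta := f_* \pi_* (\zeta^{r+1} \cdot [Z])$ is a rational Hodge class on $X$, so it is $\mathrm{SU}(2)$-invariant. Some element of $\mathrm{SU}(2)$ maps $\omega$ to $-\omega$, hence
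$$
\int_Z \zeta^{r+1} \wedge \omega^{2k-1} = \beta \cdot \omega^{2k-1} = 0.
$$
We expand the integrand using \eqref{formzeta}. Since $A_\xi$ has trace zero, we have $F_{A_\xi} \wedge \omega^{2k-1}=0$. The integrand is therefore the semipositive form $\varphi^{r+1} \wedge \omega^{2k-1}$, which must vanish identically on the smooth locus of $Z$.

Let $z$ be a smooth point at which $Z \to Y$ is a submersion. On $T_{Z,z}$ the form $\pi^*\omega$ is semipositive of rank $2k$, and $\varphi$ is positive definite on its kernel. If we diagonalise both forms simultaneously, the equation $\varphi^{r+1} \wedge \omega^{2k-1}=0$ shows that $\varphi$ has rank $r$ on $T_{Z,z}$. Its kernel $T_{Z,z} \cap \mathcal H_z$ thus has dimension $2k$, so it equals $\mathcal H_z$. Such points are dense, and we conclude by continuity.
\end{proof}

\begin{lemma} \label{lemmakey}
Let $t \in \R$, and let $P$ be a smooth even endomorphism of $T_Y$ such that $\bs_P$ is $\bar\partial$-closed with Dolbeault class $t^2 [\bs]$. Then
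$$
(\zeta+t\omega)^{d} \cdot Z = \binom{d}{r} \int_Z \Det(P-A_\xi^2)\ \varphi^r \wedge \omega^{2k}.
$$
In particular this number is positive if $P > A_\xi^2$ for all unit vectors $\xi \in E$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmahorizontal}, on the smooth locus of $Z$ we have $\varphi^{r+1}=0$, and $\varphi^r \wedge \omega^{2k}$ is a positive volume form. So \eqref{pf1} and \eqref{pf2} give the following identities of forms on $Z$:
\begin{align*}
(\zeta+t\omega)^d &= \binom{d}{r} \Det(t^2-A_\xi^2)\ \varphi^r \wedge \omega^{2k} = (\zeta+\sigma+t^2 \bs)^d, \\
(\zeta+\sigma+\bs_P)^d &= \binom{d}{r} \Det(P-A_\xi^2)\ \varphi^r \wedge \omega^{2k}.
\end{align*}
It remains to see that $\int_Z (\zeta+\sigma+\bs_P)^d$ depends only on the Dolbeault class of $\bs_P$. Only the terms $\zeta^{d-2l} \wedge \sigma^l \wedge \bs_P^l$, which have type $(d,d)$, contribute. The forms $\zeta$ and $\sigma$ are $\bar\partial$-closed. Replacing $\bs_P$ by $t^2\bs$ therefore changes each term by $\bar\partial \eta$, where $\eta$ is a smooth $(d,d-1)$-form on $\PP(E^*)$. Finally $\int_Z \bar\partial \eta = \int_Z d\eta=0$ by Stokes' theorem for analytic sets.
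\end{proof}

We can now locate the obstruction to nefness.

\begin{proposition} \label{propositiondichotomy}
Let $(X,\omega)$ be generic, and suppose that $\tau := \tau(\Omega_X)$ is positive. Then there is a trianalytic immersion $f: Y \to X$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $Y$ is a Hyperk\"ahler manifold, and $\zeta+\tau\omega$ is not big on $\PP(\Omega_Y)$;
\item there is a subvariety $Z \subset \PP(N^*)$ with $\pi(Z)=Y$ and $(\zeta+\tau\omega)^{\dim Z} \cdot Z=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every trianalytic immersion $f$, the map $\PP(f^*\Omega_X) \to \PP(\Omega_X)$ is an immersion, so $\tau(f^*\Omega_X) \leq \tau$. Equality holds for the identity. Among those $f:Y \to X$ for which equality holds we choose one with $\dim Y$ minimal.

We claim that every null subvariety $Z \subset \PP(f^*\Omega_X)$ surjects onto $Y$. Its image $Z' \subset \PP(\Omega_X)$ is null, so $\pi(Z')$ has positive dimension. By Theorem \ref{theoremverbitsky} the normalisation $f': Y' \to X$ of $\pi(Z')$ is a trianalytic immersion. The variety $Z'$ lifts birationally to $\PP(f'^*\Omega_X)$, so $\tau(f'^*\Omega_X)=\tau$. Minimality gives $\dim Y' \geq \dim Y$, and the claim follows.

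Preimages of null subvarieties under a finite \'etale cover of $Y$ have degree zero, so we may replace $Y$ by such a cover. By the decomposition theorem \cite{Bea83} we can thus assume that $Y$ is isometric to a product of a flat torus and of Hyperk\"ahler manifolds $Y_i$, compatibly with $I,J,K$. Then $f^*\Omega_X$ is the direct sum of $N^*$, a trivial bundle and the bundles $p_i^* \Omega_{Y_i}$. By Lemma \ref{lemmathreshold} one of these summands has threshold $\tau$. It is not the trivial one, whose threshold is zero. If it is $N^*$, then Lemma \ref{lemmathreshold} and the claim give (b).

Suppose that $\tau(p_i^*\Omega_{Y_i})=\tau$. Since $\PP(p_i^*\Omega_{Y_i})$ is the product of $\PP(\Omega_{Y_i})$ with the other factors and $\tau>0$, we have $\tau(\Omega_{Y_i})=\tau$. The restriction $f_i$ of $f$ to a slice $Y_i \times \{pt\}$ is a trianalytic immersion, and $\Omega_{Y_i}$ is a direct summand of $f_i^*\Omega_X$. By minimality we obtain $Y=Y_i$.

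Let $Z \subset \PP(\Omega_Y)$ be null. By the claim and Lemma \ref{lemmahorizontal}, the horizontal lifts of local vector fields on $Y$ are tangent to the smooth locus of $Z$. Hence so are their iterated brackets. These brackets generate the vertical vector fields induced by the curvature and its covariant derivatives. The metric is real analytic, so these tensors span the holonomy algebra $\mathfrak{sp}(k)$ at every point \cite[II.10, III.9]{KN63}. Since $\mathrm{Sp}(k)$ is transitive on $\PP^{2k-1}$, we obtain $Z=\PP(\Omega_Y)$. Thus $\zeta+\tau\omega$ is a nef class on $\PP(\Omega_Y)$ with zero top self-intersection, so it is not big \cite{Bou02}.
\end{proof}

\subsection{A criterion for bigness}

The following statement will take care of case (a). It requires no genericity.

\begin{proposition} \label{propositionbig}
Let $X$ be a Hyperk\"ahler manifold of dimension $2n$, and let $\omega$ be a K\"ahler class with $\theta(\omega)<2n+1$. Then $\zeta+\pi^*\omega$ is big.
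\end{proposition}

\begin{proof}
Suppose first that $\omega$ is rational. We represent $\zeta+\omega$ by the form $\alpha = \varphi + F_{A_\xi}+\omega$ on $M:=\PP(\Omega_X)$. It is positive in the vertical directions, and its horizontal eigenvalues are $1 \pm a_l$, where $\pm a_1, \ldots, \pm a_n$ are the eigenvalues of $A_\xi$. Let $M_{\leq 1}$ be the set where $\alpha$ is non-degenerate with at most one negative eigenvalue. On $M_{\leq 1}$ we have
$$
\prod_l (1-a_l^2) \geq 1 - \sum_l a_l^2.
$$
Indeed this is elementary if all $a_l^2<1$. If $a_1^2>1$ is the only exception, the product is at least $1-a_1^2$. Outside $M_{\leq 1}$ some $a_l^2$ is at least $1$, so $1 - \sum a_l^2 \leq 0$ there. Therefore
$$
\int_{M_{\leq 1}} \alpha^{4n-1} \geq \binom{4n-1}{2n} \int_M (1- \Tr A_\xi^2)\ \varphi^{2n-1} \wedge \omega^{2n}.
$$
By \eqref{pf1} the right hand side is the sum of the coefficients of $t^{2n}$ and $t^{2n-2}$ in $(\zeta+t\omega)^{4n-1}$. Since $\pi_* \zeta^{2n+1}=-c_2(X)$, it is equal to
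$$
\binom{4n-1}{2n} \omega^{2n} - \binom{4n-1}{2n-2} c_2(X) \cdot \omega^{2n-2} = \binom{4n-1}{2n}\, \omega^{2n} \left(1 - \frac{\theta(\omega)}{2n+1}\right).
$$
This is positive, so $\zeta+\omega$ is big by Demailly's holomorphic Morse inequalities \cite{Dem85}.

In general choose classes $\omega_m \in H^2(X,\Q)$ converging to $\omega=\omega_I$. The space $H^2(X,\R)$ is the direct sum of $\langle \omega_I, \omega_J, \omega_K \rangle$ and its $\mathrm{SU}(2)$-invariant part. So we can write $\omega_m = s_m \omega_{I_m} + \eta_m$, where $s_m \to 1$, the complex structures $I_m$ converge to $I$ in the twistor family, and the $\eta_m$ are invariant harmonic forms converging to zero. Invariant two-forms have type $(1,1)$ for every $I_m$. Hence for large $m$ the class $\omega_m$ is K\"ahler on $(X,I_m)$ and $\theta(\omega_m)<2n+1$, so $\zeta+\omega_m$ is big.

In a family of compact K\"ahler manifolds over a disc, a $(1,1)$-class on the central fibre which is a limit of pseudoeffective classes on nearby fibres is pseudoeffective \cite[Thm.A.1]{AH21}. Thus $\zeta+\omega$ is pseudoeffective. The same holds for $\zeta+t\omega$ with $t<1$ close to $1$. Since $\zeta+t\omega$ is K\"ahler for $t \gg 0$, the class $\zeta+\omega$ is big.
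\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Adding a small K\"ahler class to $\omega$ strictly increases $q(\omega)$, and the nef and pseudoeffective cones are closed. So we can assume that $\omega$ is K\"ahler and that the inequalities are strict. Statement (ii) is then Proposition \ref{propositionbig}.

For (i) we prove that every generic pair $(X,\omega)$ satisfies
\begin{equation} \label{maininequality}
\tau := \tau(\Omega_X) \leq \sqrt{\theta(\omega)/3}.
\end{equation}
This suffices, since $q(\omega) \geq 8r_X$ means $\theta(\omega) \leq 3$. Suppose that \eqref{maininequality} fails, and let $f:Y \to X$ be given by Proposition \ref{propositiondichotomy}.

In case (a), the invariant \eqref{deftheta} of the K\"ahler class $\tau f^*\omega$ on $Y$ is $\theta(T_Y)/\tau^2$. By \eqref{thetainequality} we have
$$
\theta(T_Y)/\tau^2 \leq \theta(\omega)/\tau^2 < 3 \leq 2k+1.
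$$
So $\zeta+\tau\omega$ is big on $\PP(\Omega_Y)$ by Proposition \ref{propositionbig}, a contradiction.

In case (b) we set
$$
P := \frac16\, S' + \Big(\tau^2 - \frac{\theta(\omega)}{3}\Big)\, \mathrm{id}_{T_Y}.
$$
By Lemma \ref{lemmacurvature} the form $\bs_P$ is $\bar\partial$-closed with class $\tau^2[\bs]$, and $P>A_\xi^2$ for every unit vector $\xi \in N$. Lemma \ref{lemmakey} gives $(\zeta+\tau\omega)^{\dim Z} \cdot Z>0$, again a contradiction.
\end{proof}

\begin{remark}
For a given hyperk\"ahler metric, all but countably many complex structures in the twistor family are generic \cite{Ver95}. So \eqref{maininequality} holds for all but countably many members of \emph{every} twistor family.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corollaryuniform}]
Let $c$ be the Fujiki constant, so that $\alpha^{2n}=c\, q(\alpha)^n$. The formula of Hitchin and Sawon \cite{HS01}, in the form given in \cite[Sect.2]{BS22}, is
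$$
\int_X \mathrm{td}^{1/2}(X) = \frac{c\, (2r_X)^n}{(2n)!}.
$$
This number equals $1$ for $n=1$, and it is smaller than $1$ for $n>1$ \cite[Cor.5.5]{Jia23}. Thus $c\,(8r_X)^n \leq 4^n (2n)!$. So $\omega^{2n} \geq 4^n(2n)!$ implies $q(\omega) \geq 8r_X$, and Theorem \ref{theoremmain} applies.

The numbers $c\,q(\alpha)^n$ with $\alpha \in H^2(X,\Z)$ are integers. Since $q$ is primitive, the greatest common divisor of its values is $1$ or $2$. Hence $2^n c$ is a positive integer, and
$$
r_X^n \leq (2n)! = \prod_{l=1}^n l\,(2n+1-l) \leq \big(n(n+1)\big)^n.
$$
Therefore $C \leq 8r_X \leq 8n(n+1)$.
\end{proof}

\section{Generalised Kummer manifolds and O'Grady's sixfolds}

In this section $X$ is very general and $\omega$ is a K\"ahler class with $q(\omega)=1$. By Theorem \ref{theoremAH} we then have $C=\tau^2$ as soon as $\tau := \tau(\Omega_X)$ is positive.

\subsection{The lower bound}

Suppose that $X$ contains a K3 surface $W$. The restriction of $\zeta+t\omega$ to $\PP(\Omega_W) \subset \PP(\Omega_X)$ has top self-intersection $3t^2\, \omega^2 \cdot W-24$. This is non-negative for all $t \geq \tau$, so
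\begin{equation} \label{lowerbound}
\tau \geq \sqrt{8/(\omega^2 \cdot W)}.
\end{equation}

\begin{lemma} \label{lemmakummer}
If $X$ is of type $\Kum_n$ with $n \geq 2$, it contains a K3 surface $W$ with $\omega^2 \cdot W=2$.
\end{lemma}

For $n=2$ these surfaces are studied in \cite{HT13}, and the fixed loci used below are studied for all $n$ in \cite{KMO22}. We give a direct argument.

\begin{proof}
By Gauss' theorem on triangular numbers we can write $n-1=\sum_{i=1}^3 m_i(m_i+1)/2$ with $m_i \geq 0$. Let $A$ be an abelian surface, and let $a_1,a_2,a_3 \in A[2]$ be distinct. For $x \in A \setminus A[2]$ let $z_x \in A^{[n+1]}$ be the subscheme with ideal $\fm_x \fm_{-x} \prod_i \fm_{a_i}^{m_i}$. All the points $z_x$ lie in the fibre $X_0$ of the summation map over one two-torsion point. This fibre is a generalised Kummer variety. The involution $\iota$ induced by $-1$ preserves $X_0$. It acts trivially on $H^2(X_0,\Q)$, which is spanned by $H^2(A,\Q)$ and the exceptional divisor.

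The tangent space of $A^{[n+1]}$ at $z_x$ is
$$
T_{A,x} \oplus T_{A,-x} \oplus \bigoplus_{m_i>0} \operatorname{Hom}\big(\fm_{a_i}^{m_i}/\fm_{a_i}^{m_i+1},\ \fm_{a_i}^{m_i-1}/\fm_{a_i}^{m_i}\big),
$$
because this space injects into the tangent space and has dimension $2n+2$. The involution exchanges the first two summands and acts by $-1$ on the others. So the points $z_x$ are dense in a two-dimensional component $W_0$ of the fixed locus of $\iota$. This surface is smooth, symplectic and birational to $A/\pm1$, hence it is a K3 surface.

The class on $X_0$ defined by $\alpha \in H^2(A,\R)$ comes from the symmetric product and satisfies $q(\alpha)=\alpha^2$. The map sending $x$ to the cycle of $z_x$ extends to $A$, has degree two onto its image, and pulls this class back to $2\alpha$. Thus $\alpha^2 \cdot W_0 = \frac12 (2\alpha)^2 = 2q(\alpha)$. By \cite[Thm.2.1]{HT13} the involution, and with it $W_0$, deforms along all deformations of $X_0$. We conclude by the Fujiki relation.
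\end{proof}

\subsection{The upper bound}

We need a variant of the estimate in case (b) which involves only $\theta(N)$.

\begin{lemma} \label{lemmanormal}
In case (b) of Proposition \ref{propositiondichotomy} one has $\tau^2 \leq k\, \theta(N)$.
\end{lemma}

\begin{proof}
The map $P \mapsto \bs_P$ identifies the complexification of the space of even endomorphisms with the space of $(0,2)$-forms, isometrically up to a constant. Harmonic $(0,2)$-forms on $Y$ are parallel by the Bochner principle. So the harmonic representative of the class of $\bs_{S_N}$ is $\bs_{P_0}$, where $P_0$ is the $L^2$-projection of $S_N$ to the space of parallel even endomorphisms.

Let $p$ be an eigenvalue of $P_0$. The corresponding projector $\Pi$ is parallel and even, so $p \Tr \Pi$ is the mean value of $\Tr(\Pi S_N \Pi)$. By Lemma \ref{lemmaclosed} this lies between $0$ and $2k\,\theta(N)$. Hence $P_0 \leq 2k\,\theta(N)$.

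Set $P := \frac12 (S_N-P_0) + \tau^2$. Then $\bs_P$ has class $\tau^2[\bs]$, and $P-A_\xi^2 \geq \tau^2-k\,\theta(N)$ by Lemma \ref{lemmacurvature}(iii). If the last number were positive, Lemma \ref{lemmakey} would contradict (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoremexamples}]
For the type $\Kum_n$ the inequalities $4 \leq C \leq 2(n+1)$ follow from \eqref{lowerbound}, Lemma \ref{lemmakummer} and Theorem \ref{theoremmain}.

Let now $X$ be of type $\Kum_2$ or $\OG6$, and set $b:=b_2(X)$. Then $(n,b,\theta(\omega))$ is $(2,7,18)$ or $(3,8,24)$. In both cases $c_2(X)$ is a multiple of the class $\mathfrak q \in \operatorname{Sym}^2 H^2(X,\Q)$ dual to $q$ \cite[Sect.2]{BS22}. For a trianalytic immersion $f:Y \to X$ the class $f_*[Y]$ is a Hodge class on all small deformations, so \cite[Prop.2.4]{BS22} gives
$$
(2k-1)\ \mathfrak q \cdot \omega^{2k-2} \cdot f_*[Y] = (b+2k-2)\ \omega^{2k} \cdot f_*[Y].
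$$
Taking $Y=X$ we find $c_2(X)=2\mathfrak q$ in both cases. For arbitrary $Y$ we therefore have
$$
\theta(T_Y)+\theta(N) = 2(b+2k-2).
$$
On the other hand \eqref{thetainequality} reads $\theta(T_Y)+3\theta(N) \leq 2(b+2n-2)$. Hence
\begin{equation} \label{boundN}
0 \leq \theta(N) \leq 2(n-k).
\end{equation}

If $k=1$, these relations give $12 \leq \theta(T_Y) \leq 16$. So the symplectic surface $Y$ is a K3 surface, and $\theta(T_Y)=24/m$ with $m:=\omega^2 \cdot f_*[Y]$. By the Fujiki relation $f^*\alpha \cdot f^*\beta = m\, q(\alpha,\beta)$ for all $\alpha, \beta \in H^2(X,\Z)$. As $q$ is primitive, $m$ is an integer. Thus $m=2$ and $\theta(T_Y)=12$. Every manifold of type $\OG6$ contains a K3 surface \cite[Prop.5.1]{MW17}, so by \eqref{lowerbound} we have $\tau \geq 2$ for this type too.

If $k=2$ we have $\theta(T_Y) \leq 20$, and if $k=3$ we have $\theta(T_Y) \leq 24$. So $\theta(T_Y) \leq 4(2k+1)$ for every $Y$. We now apply Proposition \ref{propositiondichotomy}. In case (a), Proposition \ref{propositionbig} gives $\tau^2 \leq \theta(T_Y)/(2k+1) \leq 4$. In case (b), Lemma \ref{lemmanormal} and \eqref{boundN} give $\tau^2 \leq 2k(n-k) \leq 4$. Hence $C=\tau^2=4$.
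\end{proof}

\begin{remark}
A very general manifold of type $K3^{[n]}$ has no proper subvarieties of positive dimension \cite{Ver98}. Only case (a) with $Y=X$ can then occur, so
$$
C \leq \frac{6(n+3)}{2n+1}.
$$
For $n=3$ this is smaller than the value $5.95\ldots$ stated in Corollary 6.1 of the June 2019 version of \cite{AH21}. The difference comes from two Fujiki constants used there. By \cite[Cor.2.7]{BS22} one has $c_2^2 \cdot \alpha^2=1200\, q(\alpha)$ and $c_4 \cdot \alpha^2=480\, q(\alpha)$. With these values $C$ is the largest root of $21t^3-108t^2+120t-32$, which is approximately $3.715$.
\end{remark}

\end{document}
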